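\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\pd}{pd}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\GF}{\mathbf{G}^0\mathbf{F}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\PF}{\mathbf{PF}}
\newcommand{\Fmp}{\mathbf{F}^{\rm mp}_c}
\newcommand{\BP}{B\mbox{-}{\rm Proj}}

\begin{document}

\title{Module factorizations of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define module factorizations of an ideal $I$ in a ring $A$. When $I$ is quasi-Gorenstein, factorizations of finite length describe the stable category of Gorenstein projective $A/I$-modules. This was known for hypersurfaces and certain complete intersections. Complete factorizations, which are modules over a Leavitt ring, describe acyclic complexes of projective $A/I$-modules without any Gorenstein hypothesis. In particular, Eisenbud's theorem extends to the singularity category of every quotient of a regular local ring.
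\end{abstract}

\maketitle

\section{Introduction}

Eisenbud's matrix factorizations \cite{Eis} describe the singularity of a hypersurface by matrices over the ambient ring. We recall his theorem and two extensions due to X.-W.~Chen. We then state our results, in which the defining ideal need not be generated by a regular sequence.

\subsection{Known factorization theorems}

We write $\underline{\MF}(S;\omega)$ for the stable category of matrix factorizations of $\omega\in S$, and $\mathbf D_{\rm sg}$ for the singularity category.

\medskip
\noindent{\bf Theorem A} (\cite{Eis,Buc,Orl}). \emph{For a nonzero element $\omega$ of a regular local ring $S$, taking cokernels gives a triangle equivalence $\underline{\MF}(S;\omega)\simeq\mathbf D_{\rm sg}(S/(\omega))$.}
\medskip

Now let $\omega$ be a regular normal element of any ring $A$, with $\omega a=\sigma(a)\omega$. A module factorization of $\omega$ is a pair of maps $X^0\to X^1\to{}^\sigma(X^0)$ of $A$-modules whose two composites are given by $\omega$. Those with $X^1$ projective and $X^0$ Gorenstein projective form a Frobenius category $\GF(A;\omega)$. For a quotient $B$ of $A$, let $B\mbox{-}{\rm GProj}$ consist of the Gorenstein projective $B$-modules, and $B\mbox{-}{\rm Gproj}^{<+\infty}$ of the totally reflexive ones of finite projective dimension over $A$.

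\medskip
\noindent{\bf Theorem B} (\cite[Theorems 1 and 3]{C1}). \emph{For $B=A/(\omega)$, taking cokernels gives triangle equivalences $\underline{\GF}(A;\omega)\simeq B\mbox{-}\underline{\rm GProj}$ and $\underline{\MF}(A;\omega)\simeq B\mbox{-}\underline{\rm Gproj}^{<+\infty}$.}
\medskip

Sun and Zhang \cite{SZ} treat factorizations of one element into several factors. For commutative complete intersections there are the non-affine factorizations of \cite{BW} and the higher matrix factorizations of \cite{EP}. Among the extensions of Theorem B known to us, the next one allows the most general quotient rings.

\medskip
\noindent{\bf Theorem C} (\cite[Theorem C]{C2}). \emph{Let $(\omega_1,\dots,\omega_n)$ be a regular sequence of type $(\sigma_1,\dots,\sigma_n;\xi_{ij})$ in $A$, with quotient ring $B$. Then $B\mbox{-}\underline{\rm GProj}$ is triangle equivalent to the stable category of those $n$-dimensional cubes of module factorizations whose components are Gorenstein projective and whose facets through the last vertex are projective objects.}
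\medskip

Having a type requires, among other things, that each $\omega_i$ be normal in $A$ itself.

\subsection{The main results}

Fix a ring $A$ and an ideal $I$, and put $B=A/I$. A \emph{presentation} of $I$ is a dg ring $(K=\bigoplus_{i\geq0}K_i,\partial)$ with $K_0=A$ and $\partial K_1=I$, such that each $K_i$ is projective as a left $A$-module and flat as a right $A$-module. Every ideal in a commutative ring or in an algebra over a field has a presentation, and so do the ideals in Theorems B and C; see Example~\ref{exm:pres}. Put $U=K_{\geq1}$.

A \emph{twisted complex} is a graded $A$-module $M$ with a differential $D$ making $K\otimes_AM$ a dg $K$-module. On $M$ we have $D=d+\pi$, where
$$d\colon M\longrightarrow M\quad\mbox{and}\quad\pi\colon M\longrightarrow U\otimes_AM$$
have degree $-1$. Set $\Cok(M)=M_0/dM_1$.

We call $M$ a \emph{module factorization of length $c$} if $M_{<0}=0$, the map $\pi$ is surjective, and $X=\Ker\pi$ vanishes in degrees above $c$. Its \emph{components} are $X_0,\dots,X_c$. The category $\GF_c(K)$ is defined by requiring $X_0,\dots,X_{c-1}$ to be projective and $X_c$ to be Gorenstein projective. In $\MF_c(K)$, all components are finitely generated projective.

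Quasi-Gorenstein ideals are defined in Definition~\ref{defn:qG}. They include the ideals generated by arbitrary regular normalizing sequences, and the kernels of all surjections between Gorenstein local rings.

\medskip
\noindent{\bf Theorem 1 (= Theorem~\ref{thm:1}).} \emph{Let $I$ be quasi-Gorenstein of grade $c$, with a presentation $K$. Then $\GF_c(K)$ is a Frobenius category, and there is a triangle equivalence
$$\Cok\colon\underline{\GF}_c(K)\stackrel{\sim}\longrightarrow B\mbox{-}\underline{\rm GProj}.$$
If $B$ is a perfect left $A$-module, it restricts to $\underline{\MF}_c(K)\simeq B\mbox{-}\underline{\rm Gproj}^{<+\infty}$.}
\medskip

Theorem B is the case $c=1$, $K=(A\omega\to A)$. All quotient rings in Theorem C are covered, although our category differs from the one there: it is defined by conditions on single components. Over commutative noetherian local rings, the quasi-Gorenstein hypothesis is necessary, in the sense of Proposition~\ref{prop:converse}.

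To go beyond that hypothesis we generalize periodicity. A \emph{complete module factorization} is a twisted complex with $\pi$ bijective. Thus the periodicity $M_n\simeq M_{n-2}$ is replaced by
$$M_n\simeq(K_1\otimes_AM_{n-2})\oplus(K_2\otimes_AM_{n-3})\oplus\cdots.$$
We call $K$ a \emph{finite resolution} if $H_{>0}(K)=0$ and $U$ is finitely generated projective on both sides and a generator as a left module. One exists whenever $A$ is commutative noetherian and $\pd_AB<+\infty$. For such $K$, a complete factorization is a graded module over the Leavitt ring $L$ of the bimodule $U$. Let $\underline{\PF}_\infty(K)$ and $\underline{\MF}_\infty(K)$ be the homotopy categories of those that are projective, respectively finitely generated projective, over $L$.

\medskip
\noindent{\bf Theorem 2 (= Theorem~\ref{thm:2}).} \emph{Let $I$ be any ideal with a finite resolution $K$. Then $M\mapsto M/IM$ is a triangle equivalence from $\underline{\PF}_\infty(K)$ to the homotopy category of acyclic complexes of projective $B$-modules whose cycles have bounded projective dimension over $A$.}

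\medskip
\noindent{\bf Theorem 3 (= Theorem~\ref{thm:3}).} \emph{Assume in addition that $A$ is two-sided noetherian of finite global dimension and that $\Hom_{A^{\rm op}}(U,A)$ is a flat right $A$-module. Then there is a triangle equivalence
$$\underline{\MF}_\infty(K)\simeq\mathbf D_{\rm sg}(B^{\rm op})^{\rm op}.$$}

Theorem 3 applies to every ideal of a regular local ring, even when the quotient is not Cohen--Macaulay. For a nonzero principal ideal it gives the equivalence of Theorem A, up to the duality on maximal Cohen--Macaulay modules.

Several of our tools come from earlier work. Twisted complexes belong to Positselski's curved Koszul duality \cite{Pos}. Factorizations of finite length are modelled on the bar constructions that Iyengar \cite{Iye} and Burke \cite{Bur} use to build resolutions. The link between Leavitt algebras and singularity categories of finite dimensional algebras is due to Smith \cite{Smi}, Chen--Yang \cite{CY}, Li \cite{Li} and Chen--Wang \cite{CW}; the last paper is the closest to Theorems 2 and 3. In those descriptions the base is a semisimple subalgebra, there is no curvature, and one uses derived categories. Here the base is the ambient ring, $d^2\neq0$, and we only pass to homotopy classes, as in Theorem A.

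Section 2 contains a change-of-rings theorem. Sections 3 and 4 introduce factorizations and prove Theorem 1. Theorems 2 and 3 occupy Sections 5 and 6, and Section 7 writes out the equations over a regular local ring.

Modules are left modules unless stated otherwise, differentials lower degrees, and $\otimes$ means $\otimes_A$. A module is \emph{perfect} if it has a finite resolution by finitely generated projective modules. Our reference for Frobenius categories is \cite{Hap}.

\section{Gorenstein projective modules and change of rings}

This section compares Gorenstein projective dimensions over $A$ and $B$. Write ${}^\perp{\rm Proj}$ for the class of modules $G$ with $\Ext^{>0}(G,P)=0$ for all projective $P$. We use the following facts from \cite[Section 2]{Holm}, valid over any ring.
\begin{enumerate}
\item[(G1)] Gorenstein projective modules are closed under extensions, direct sums and summands. A module $G^0$ is Gorenstein projective if and only if there are exact sequences $0\to G^i\to P^i\to G^{i+1}\to0$, $i\geq0$, with $P^i$ projective and $G^i\in{}^\perp{\rm Proj}$.
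\item[(G2)] Finiteness of $\Gpd$ has the two-out-of-three property. If $\Gpd N$ is finite, then $\Gpd N\leq n$ is equivalent to $\Ext^{>n}(N,P)=0$ for all projective $P$, and also to the $n$-th syzygy of $N$ being Gorenstein projective. If $\pd N$ is finite, it equals $\Gpd N$.
\end{enumerate}

\begin{defn}\label{defn:qG}
The ideal $I$ is \emph{quasi-Gorenstein of grade $c\geq 0$} if
\begin{enumerate}
\item[(Q1)] $\Ext_A^{<c}(B,P)=0$ for every projective $A$-module $P$;
\item[(Q2)] $\Gpd_AB\leq c$;
\item[(Q3)] the projective $B$-modules are exactly the summands of the modules $P^\natural=\Ext_A^c(B,P)$, with $P$ projective over $A$.
\end{enumerate}
\end{defn}

The name follows \cite{AF}. Under (Q1) and (Q2), the change-of-rings spectral sequence collapses to isomorphisms
\begin{equation}\label{eq:rees}
\Ext_A^{i+c}(N,P)\simeq\Ext_B^i(N,P^\natural)\qquad(i\in\mathbb Z),
\end{equation}
natural in the $B$-module $N$. Condition (Q1) alone gives $\Ext_A^{<c}(N,P)=0$.

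\begin{exm}
(1) Let $A$ and $B$ be commutative Gorenstein local rings and $c=\dim A-\dim B$. Then $\Ext^i_A(B,A)$ is $B$ for $i=c$ and zero otherwise. So $I$ is quasi-Gorenstein of grade $c$.

(2) Let $I=(\omega_1,\dots,\omega_c)$, where each $\omega_i$ is regular and normal modulo its predecessors. Then $\pd_AB\leq c$. For a free module $P$, the $B$-module $\Ext_A^i(B,P)$ vanishes for $i\neq c$ and is free on the same index set for $i=c$. For $c=1$ this follows from the resolution $A\omega\to A$, and in general by induction from \eqref{eq:rees}. So $I$ is quasi-Gorenstein of grade $c$.
\end{exm}

We need a version of the acyclicity lemma of Peskine and Szpiro.

\begin{lem}\label{lem:acyclic}
Assume {\rm(Q1)}. Let $X$ be a complex of Gorenstein projective $A$-modules in degrees $0,\dots,c$ with $I\cdot H(X)=0$. Then $H_{>0}(X)=0$.
\end{lem}

\begin{proof}
Let $N$ be a $B$-module. Dimension shifting along a projective coresolution of $X_j$ gives $\Ext_A^{<c}(N,X_j)=0$. Suppose that $N=H_s(X)$ is the top nonzero homology and $s>0$. Truncation gives a nonzero morphism $\Sigma^sN\to X$ in the derived category. This is impossible, because $X$ is an iterated extension of the $\Sigma^jX_j$ and $\Ext_A^{j-s}(N,X_j)=0$ for $j\leq c$.
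\end{proof}

The next lemma is a variant of the stability theorem in \cite{SSW}.

\begin{lem}\label{lem:stable}
Suppose given exact sequences $0\to Y^i\to G^i\to Y^{i+1}\to0$, $i\geq0$, with $G^i$ Gorenstein projective and $Y^i\in{}^\perp{\rm Proj}$. Then $Y^0$ is Gorenstein projective.
\end{lem}

\begin{proof}
Embed $G^0$ in a projective module $P$ with Gorenstein projective quotient $G$. The module $Y'=P/Y^0$ is an extension of $G$ by $Y^1$, so it lies in ${}^\perp{\rm Proj}$. Pushing out along $Y^1\to G^1$ gives an exact sequence $0\to Y'\to G'\to Y^2\to0$, where $G'$ is an extension of $G$ by $G^1$. Hence $Y'$ satisfies the same hypothesis as $Y^0$. Iterate and apply (G1).
\end{proof}

For finitely generated modules over commutative noetherian rings, the following formula goes back to \cite{Gol,AF}. For $I=(\omega)$ it is proved in \cite{BM,C1}.

\begin{thm}\label{thm:Gpd}
If $I$ is quasi-Gorenstein of grade $c$, then $\Gpd_AN=\Gpd_BN+c$ for every nonzero $B$-module $N$.
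\end{thm}

\begin{proof}
Let $\mathcal X$ be the class of $B$-modules $N$ with $\Gpd_AN\leq c$. It contains the projective $B$-modules. We first show that $\mathcal X=B\mbox{-}{\rm GProj}$.

Let $N^0$ be Gorenstein projective over $B$. Choose exact sequences $0\to N^i\to E^i\to N^{i+1}\to0$ in $B\mbox{-}{\rm GProj}$ with $E^i$ projective. The horseshoe lemma gives exact sequences of $c$-th syzygies over $A$. Their middle terms are Gorenstein projective, and their end terms lie in ${}^\perp{\rm Proj}$ by \eqref{eq:rees}. Lemma~\ref{lem:stable} shows that $N^0\in\mathcal X$.

Conversely, $\mathcal X\subseteq{}^\perp(\BP)$ by \eqref{eq:rees} and (Q3). By (G1), it suffices to embed each $N\in\mathcal X$ in a projective $B$-module with quotient in $\mathcal X$. Truncate a projective $A$-resolution of $N$ at the $c$-th syzygy, obtaining a resolution $X$ with $X_c$ Gorenstein projective. Choose an embedding $j\colon X_c\to Q$ in a projective module with Gorenstein projective cokernel. Under \eqref{eq:rees}, the class $[j]\in\Ext_A^c(N,Q)$ corresponds to a map $\iota\colon N\to Q^\natural$. Choose a resolution $Y$ of $Q^\natural$ of the same kind, and lift $\iota$ to $f\colon X\to Y$.

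By naturality, $[j]$ lies in the image of $\iota^*\colon\Ext_A^c(Q^\natural,Q)\to\Ext_A^c(N,Q)$. This means that $j$ factors through the top differential
$$g\colon X_c\longrightarrow X_{c-1}\oplus Y_c$$
of the cone of $f$. So $g$ is injective, and every map from $X_c$ to a projective module factors through $g$. By (G2), the cokernel of $g$ is Gorenstein projective. The cone is therefore quasi-isomorphic to a complex of Gorenstein projective modules in degrees $0,\dots,c$. Its homology is $\Ker\iota$ in degree one and $\Cok\iota$ in degree zero. Lemma~\ref{lem:acyclic} gives $\Ker\iota=0$ and $\Cok\iota\in\mathcal X$, as wanted.

For $n\geq0$, (G2) now shows that $\Gpd_AN\leq n+c$ if and only if the $n$-th $B$-syzygy of $N$ lies in $\mathcal X$, that is, if and only if $\Gpd_BN\leq n$. Finally, if $\Gpd_AN<c$, then $N$ embeds in a projective $B$-module, while $\Hom_B(N,P^\natural)=0$ for all $P$. This forces $N=0$.
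\end{proof}

\section{The category of module factorizations of an ideal}

Here we give examples of presentations and record the basic properties of twisted complexes.

\begin{exm}\label{exm:pres}
(1) Let $E\to I$ be a surjection of bimodules, with $E$ left projective and right flat. Place $E$ in degree one and extend the surjection to a derivation of the tensor ring $T_A(E)$. This is a presentation. If $I$ is generated by elements $\omega_j$ with $\omega_ja=\sigma_j(a)\omega_j$ for automorphisms $\sigma_j$, take $E=\bigoplus_jAe_j$ with $e_ja=\sigma_j(a)e_j$. If $A$ is an algebra over a commutative ring $k$ and is $k$-projective, take a direct sum of copies of $A\otimes_kA$.

(2) Let $A$ be commutative noetherian with $\pd_AB<+\infty$, and fix $\ell\geq\max(2,\pd_AB)$. Tate's construction gives a dg $A$-algebra resolution $K'$ of $B$ with $K'_0=A$, $K'_1\neq0$ and all $K'_i$ free of finite rank. Then $K'/(K'_{>\ell}+\partial K'_{\ell+1})$ is a finite resolution. Since $A$ is central in it, $\Hom_{A^{\rm op}}(U,A)$ is projective on both sides.
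\end{exm}

Fix a presentation $K$. A morphism of twisted complexes is an $A$-linear map of degree zero commuting with $d$ and $\pi$. Since $K$ is right flat, twisted complexes form an abelian category with degreewise exact sequences. Any $A$-linear map $M\to K\otimes M$ of degree $-1$ extends uniquely to a map $D$ satisfying the Leibniz rule. Then $D^2$ is $K$-linear, so the equation $D^2=0$ need only be checked on $M$.

\begin{exm}\label{exm:omega}
Let $I=(\omega)$ with $\omega$ regular and normal. Take $K=A\oplus Ae$ with $ea=\sigma(a)e$, $e^2=0$ and $\partial e=-\omega$. Then $\pi$ maps $M_n$ to $Ae\otimes M_{n-2}={}^{\sigma^{-1}}(M_{n-2})$, and $D^2=0$ reads
$$d^2=\omega\circ\pi,\qquad\pi\circ d={}^{\sigma^{-1}}(d)\circ\pi.$$
A factorization of length one, and likewise a complete one, therefore amounts to the maps $M_1\to M_0\simeq{}^\sigma(M_2)\to{}^\sigma(M_1)$, subject to the equations of a module factorization of $\omega$. In particular, $\GF_1(K)\simeq\GF(A;\omega)$ as exact categories, compatibly with cokernels.
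\end{exm}

\begin{lem}\label{lem:cancel}
Let $(P,D)$ be a complex with a graded decomposition $P=M\oplus M^+$, and write $D|_M=d+\pi$ accordingly. Then $X=\Ker\pi$ is a subcomplex. If $\pi$ is surjective, then $P=M+DM$ and $X\to P$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
For $x\in X$, the element $Dx$ lies in $M$ and is killed by $D$, so it lies in $X$. If $\pi$ is surjective, then $P/X=(M/X)\oplus D(M/X)$ with $D$ injective on $M/X$. Hence $P/X$ is contractible.
\end{proof}

The homology of a dg $K$-module is killed by $I$. So for a factorization $M$ of length $c$, the complex $X=\Ker\pi$ satisfies $I\cdot H(X)=0$. As $X_0=M_0$ and $X_1=M_1$, we have $\Cok(M)=H_0(X)$.

\section{The cokernel functor}

We now prove Theorem 1. Let $\Fmp$ consist of the factorizations of length $c$ with $H_{>0}(X)=0$ and $X_n$ projective for $n<c$. By the snake lemma, $\Fmp$ is closed under extensions and $\Cok$ is exact on it.

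An \emph{augmentation} of a twisted complex $M$ with $M_{<0}=0$ is a map from $M_0/dM_1$ to a $B$-module $N$. Given one, extend the complex $P=K\otimes M$ by $P_{-1}=N$. We still write $D$ for its differential, and $Z_n$ for its cycles, so $Z_{-1}=N$. Note that $Z_{n-1}$ depends only on $M_{<n}$ and the augmentation.

\begin{lem}\label{lem:char}
We have $M\in\Fmp$ and $\Cok(M)\stackrel{\sim}\to N$ if and only if $D\colon M_n\to Z_{n-1}$ is a surjection from a projective module for $0\leq n<c$ and a bijection for $n\geq c$.
\end{lem}

\begin{proof}
When $\pi$ is surjective, there are exact sequences
$$0\longrightarrow X_n\longrightarrow M_n\longrightarrow(U\otimes M)_{n-1}\longrightarrow0,$$
whose last term involves only $M_{\leq n-2}$. By induction, $X_{<c}$ is then projective if and only if $M_{<c}$ is.

Let $M\in\Fmp$ with cokernel $N$. By Lemma~\ref{lem:cancel}, $P$ is exact and $Z_{n-1}=DP_n=DM_n$. The kernel of $D$ on $M_n$ consists of the cycles of the augmented complex $X$, and these vanish for $n\geq c$.

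Conversely, the stated conditions make $P$ exact and give $P_n=M_n+Z_n=M_n+DM_{n+1}$ for $n\geq 0$. So $\pi$ is surjective, and $X$ resolves $N$ by Lemma~\ref{lem:cancel}. If $x\in X_n$ with $n>c$, then $Dx\in M_{n-1}\cap Z_{n-1}=0$, whence $x=0$.
\end{proof}

\begin{prop}\label{prop:lift}
The following hold.
\begin{enumerate}
\item Let $0\to X_c\to\dots\to X_0\to N\to0$ be exact, with $N$ a $B$-module and $X_{<c}$ projective over $A$. Then $X=\Ker\pi$ for some $M\in\Fmp$ whose map $\pi$ is split surjective.
\item The functor $\Cok$ is full on $\Fmp$.
\item A short exact sequence in $\Fmp$ splits if its image under $\Cok$ does.
\item For $M',M''\in\Fmp$, each exact sequence $0\to\Cok(M')\to N\to\Cok(M'')\to0$ of $B$-modules is the image of an exact sequence $0\to M'\to M\to M''\to0$ in $\Fmp$.
\end{enumerate}
\end{prop}

\begin{proof}
All four constructions proceed by induction on the degree $n$.

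(1) Put $M_0=X_0$. Suppose that $M_{<n}$ is constructed, with $\Ker\pi=X_{<n}$ and $DM_j=Z_{j-1}$ for $j<n$. Then $P_{n-1}=M_{n-1}+Z_{n-1}$. With $W=(U\otimes M)_{n-1}$, we get an exact sequence
$$0\longrightarrow d_X(X_n)\longrightarrow Z_{n-1}\longrightarrow W\longrightarrow0.$$
It has a section $s$: for $n\leq c$ the module $W$ is projective, and for $n>c$ the first term is zero. Put $M_n=X_n\oplus W$ and $D|_{M_n}=(d_X,s)$. Then $DM_n=Z_{n-1}$, and $\pi$ is the projection onto $W$.

(2) Suppose that a map of cokernels is lifted to $f\colon M_{<n}\to M'_{<n}$. Then $(1\otimes f)D\colon M_n\to Z'_{n-1}$ lifts along $D\colon M'_n\to Z'_{n-1}$, by projectivity if $n<c$ and by bijectivity if $n\geq c$.

(3) Let $0\to M'\to M\to M''\to0$ be the sequence. Suppose that a section on cokernels is lifted to a section $s$ on $M''_{<n}$. For $n\geq c$, put $s_n=D^{-1}(1\otimes s)D$. For $n<c$, choose an $A$-linear section $t\colon M''_n\to M_n$. The map $Dt-(1\otimes s)D$ takes values in $Z'_{n-1}$, so it equals $Du$ for some $u\colon M''_n\to M'_n$. Put $s_n=t-u$.

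(4) Suppose that the sequence is constructed in degrees below $n$, and that $0\to Z'_{n-1}\to Z_{n-1}\to Z''_{n-1}\to0$ is exact. For $n<c$, map $M_n=M'_n\oplus M''_n$ onto $Z_{n-1}$ as in the horseshoe lemma. For $n\geq c$, put $M_n=Z_{n-1}$. In both cases the exact sequence $0\to P'_n\to P_n\to P''_n\to0$ maps onto the sequence of cycles in degree $n-1$. So the sequence of cycles in degree $n$ is exact. Lemma~\ref{lem:char} gives $M\in\Fmp$.
\end{proof}

\begin{prop}\label{prop:frob}
Let $\mathcal E\subseteq\Fmp$ and $\mathcal G\subseteq B\mbox{-}{\rm Mod}$ be extension-closed full subcategories. Assume that $\mathcal G$ is Frobenius and is the essential image of $\mathcal E$ under $\Cok$. Then $\mathcal E$ is Frobenius, and $\Cok\colon\underline{\mathcal E}\to\underline{\mathcal G}$ is a triangle equivalence.
\end{prop}

\begin{proof}
We use the parts of Proposition~\ref{prop:lift}. By (3), an object whose cokernel is projective-injective in $\mathcal G$ is projective and injective in $\mathcal E$. By (4), every object of $\mathcal E$ admits a deflation from, and an inflation to, such an object. So $\mathcal E$ is Frobenius, with exactly these projective objects. The induced functor is a triangle functor by \cite[I.2.8]{Hap}. It is dense, and it is full by (2).

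Let $f\colon M\to M'$ have stably trivial image, and choose a deflation $q\colon Q\to M'$ with $Q$ projective. The pullback of $q$ along $f$ splits after applying $\Cok$, so it splits by (3). Hence $f$ factors through $Q$, and the functor is faithful.
\end{proof}

Under (Q1), Lemma~\ref{lem:acyclic} gives $\GF_c(K)\subseteq\Fmp$. Proposition~\ref{prop:lift}(1) then identifies the essential image:
\begin{equation}\label{eq:image}
\Cok\big(\GF_c(K)\big)=\{N\in B\mbox{-}{\rm Mod}\mid\Gpd_AN\leq c\}.
\end{equation}

\begin{thm}\label{thm:1}
Let $I$ be quasi-Gorenstein of grade $c$, with a presentation $K$. Then $\GF_c(K)$ is Frobenius, and $\Cok\colon\underline{\GF}_c(K)\to B\mbox{-}\underline{\rm GProj}$ is a triangle equivalence. If $B$ is perfect over $A$, then $\MF_c(K)$ is Frobenius too, and the equivalence restricts to $\underline{\MF}_c(K)\simeq B\mbox{-}\underline{\rm Gproj}^{<+\infty}$.
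\end{thm}

\begin{proof}
Both categories of factorizations are closed under extensions. The first assertion follows from \eqref{eq:image}, Theorem~\ref{thm:Gpd} and Proposition~\ref{prop:frob}.

Let $B$ be perfect over $A$. By (G2) and Proposition~\ref{prop:lift}(1), the image of $\MF_c(K)$ is the class $\mathcal G$ of Gorenstein projective $B$-modules that are perfect over $A$. Let $N\in\mathcal G$. The kernel of a surjection $B^n\to N$ lies in $\mathcal G$. Embed $N$ in a free $B$-module $F$ with Gorenstein projective quotient. It lands in a finitely generated free summand $F'$, and $F'/N$ is a summand of $F/N$, so $F'/N\in\mathcal G$. Thus $\mathcal G$ is Frobenius and is contained in $B\mbox{-}{\rm Gproj}^{<+\infty}$.

Conversely, a totally reflexive $B$-module has a resolution by finitely generated projective modules over $B$, hence also over $A$. If its projective dimension over $A$ is finite, it is perfect. So $\mathcal G=B\mbox{-}{\rm Gproj}^{<+\infty}$, and Proposition~\ref{prop:frob} applies again.
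\end{proof}

\begin{prop}\label{prop:converse}
Let $I$ be a proper ideal of grade $c$ in a commutative noetherian local ring $A$. The cokernels of the objects of $\GF_c(K)$ are exactly the Gorenstein projective $B$-modules if and only if $I$ is quasi-Gorenstein of grade $c$.
\end{prop}

\begin{proof}
Only necessity remains to be shown. Condition (Q1) holds, and \eqref{eq:image} gives (Q2). Dualize a resolution of $B$ of length $c$ by totally reflexive $A$-modules. This gives $\Gpd_A(A^\natural)\leq c$, so $A^\natural$ is Gorenstein projective over $B$. By \eqref{eq:rees}, $\Ext_B^1(N,A^\natural)=0$ for all Gorenstein projective $N$. Hence $A^\natural$ is projective over $B$. It is nonzero because $I$ has grade $c$, and $P^\natural\simeq A^\natural\otimes P$. This proves (Q3).
\end{proof}

\section{Complete factorizations and acyclic complexes}

From now on $K$ is a finite resolution, with $K_{>\ell}=0$. We prove Theorem 2 by comparing both of its sides with dg $K$-modules.

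\subsection{Complete factorizations as modules}

Put $V=\Hom_{A^{\rm op}}(U,A)$ and choose homogeneous dual bases $u_i\in U$, $v_i\in V$. Consider the tensor ring and the \emph{Leavitt ring}
$$T=T_A(V),\qquad L=T_A(U\oplus V)\Big/\Big(vu-v(u),\ 1-\sum_iu_iv_i\Big),$$
where $u\in U$ and $v\in V$. They are graded by placing $K_i$ in degree $i+1$ and its dual in degree $-i-1$.

The formula $\pi(m)=\sum_iu_i\otimes v_im$ identifies graded $T$-modules with pairs $(M,\pi)$, where $\pi\colon M\to U\otimes M$ has degree $-1$ for the original grading of $U$. The relations of $L$ say that the action $U\otimes M\to M$ is inverse to $\pi$. So graded $L$-modules form the full subcategory where $\pi$ is bijective. It is closed under kernels, cokernels and extensions. All modules over $T$ and $L$ will be graded.

\begin{lem}\label{lem:L}
The map $T\to L$ is injective, and $T$ and $L$ are projective left $A$-modules.
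\end{lem}

\begin{proof}
Tensor products of left projective bimodules are left projective. This applies to $U$ and $V$, and so to $T$. By \cite[Theorem 2.6]{CW}, with sides interchanged, $L$ is the colimit of the modules $U^{\otimes p}\otimes T$, $p\geq0$. The transition maps insert $\eta\colon A\to U\otimes V$, $1\mapsto\sum u_i\otimes v_i$, in the middle.

As $U$ is a generator, there are left linear maps $\phi_j\colon U\to A$ and elements $z_j\in U$ with $\sum\phi_j(z_j)=1$. Then $u\otimes v\mapsto\sum\phi_j(u\,v(z_j))$ is a left linear retraction of $\eta$. So $\Cok\eta$ is left projective. The transition maps are thus injective, with left projective cokernels $U^{\otimes p}\otimes\Cok\eta\otimes T$.
\end{proof}

For a homogeneous $A$-linear map $f$ between $T$-modules, put
$$[\pi,f]=\pi f-(-1)^{|f|}(1\otimes f)\pi,$$
where $1\otimes f$ obeys the Koszul sign rule. The shift $\Sigma M$ carries the unique $\pi$ for which the canonical map $s\colon M\to\Sigma M$ of degree one satisfies $[\pi,s]=0$. Then $\Sigma$ is an autoequivalence on $T$-modules and on $L$-modules.

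Let $M,M'$ be twisted complexes. As graded groups,
\begin{equation}\label{eq:hom}
\Hom_K(K\otimes M,K\otimes M')=\Hom_A(M,M')\oplus\Hom_A(M,U\otimes M'),
\end{equation}
and the differential sends $f$ in the first summand to $([d,f],[\pi,f])$. By Lemma~\ref{lem:cancel}, the maps with $[\pi,f]=0$ form a subcomplex $\HOM(M,M')$. Its elements of degree $j$ correspond to $T$-morphisms $M\to\Sigma^{-j}M'$. The morphism groups of $\underline{\PF}_\infty(K)$ are by definition $H_0\HOM(M,M')$. Thus we factor out the morphisms $dh+hd$ with $|h|=1$ and $[\pi,h]=0$. In Example~\ref{exm:omega}, this is the usual homotopy relation.

\begin{lem}\label{lem:key}
{\rm(1)} The inclusion of $\HOM(M,M')$ into \eqref{eq:hom} is a quasi-isomorphism if $M$ is projective over $T$, or if $M$ is projective over $L$ and $M'$ is complete.

{\rm(2)} An $L$-module $M$ that is projective over $A$ has projective dimension at most one.
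\end{lem}

\begin{proof}
A map $g\colon M\to U\otimes M'$ of degree $-1$ defines an extension of $T$-modules, namely $M'\oplus M$ with structure map $\left(\begin{smallmatrix}\pi&-g\\0&\pi\end{smallmatrix}\right)$. Its sections correspond to the solutions of $[\pi,f]=g$ with $|f|=0$. Under either hypothesis of (1), the extension splits. Replacing $M'$ by its shifts, we see that $[\pi,-]$ is surjective in all degrees. Now (1) follows from Lemma~\ref{lem:cancel}.

In (2), all extensions of $M$ by an $L$-module $M'$ arise in this way. So $\Ext_L^1(M,M')$ is naturally a quotient of $\Hom_A(M,U\otimes M')_{-1}$, and $\Ext_L^1(M,-)$ preserves surjections. Embedding $M'$ in an injective module gives $\Ext_L^2(M,M')=0$.
\end{proof}

The trivial factorizations are given by Positselski's construction $G^+$ \cite{Pos}.

\begin{lem}\label{lem:theta}
For each $T$-module $F$ there are a twisted complex $\theta F$ and a natural exact sequence $0\to F\to\theta F\to\Sigma F\to0$ of $T$-modules. The dg module $K\otimes\theta F$ is contractible. Each $T$-morphism from $F$ to a twisted complex extends uniquely to a morphism of twisted complexes on $\theta F$.
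\end{lem}

\begin{proof}
Put $\theta F=F\oplus sF$. Define $D$ on $K\otimes F$ by $Dx=sx+\pi x$ and the Leibniz rule, and then set $D(sx)=-D(\pi x)$. We have $D^2=0$ on $F$, hence on $K\otimes F$, and hence on $sx=Dx-\pi x$. Modulo $K\otimes F$, the element $D(sx)$ is $-(1\otimes s)\pi x$; this gives the exact sequence. The dg module $K\otimes\theta F$ is induced from the contractible complex $F\oplus DF$. A $T$-morphism $\phi$ extends by $Dx\mapsto D\phi(x)$, that is, by $sx\mapsto d\phi(x)$, and this is forced.
\end{proof}

In particular, if $F$ is a (finitely generated) projective module over $T$ or over $L$, then so is $\theta F$.

\subsection{The reduction functor}

Let $\mathbf H(K)$ be the homotopy category of the dg modules $K\otimes M$ with $M$ projective over $A$. Here all $K$-linear chain maps and homotopies are allowed. Put $\overline M=B\otimes_K(K\otimes M)$. This is $M/IM$, with the differential induced by $d$.

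By Lemmas~\ref{lem:L} and \ref{lem:key}(1), $M\mapsto K\otimes M$ is a fully faithful functor $\underline{\PF}_\infty(K)\to\mathbf H(K)$. Its image is closed under shifts and cones, since the cone of $1\otimes f$ for $f\colon M\to M'$ has underlying $T$-module $M'\oplus\Sigma M$. This makes $\underline{\PF}_\infty(K)$ and $\underline{\MF}_\infty(K)$ triangulated.

\begin{prop}\label{prop:red}
The functor $K\otimes M\mapsto\overline M$ is a triangle equivalence $\mathbf H(K)\to\mathbf K(\BP)$, and $K\otimes M\to\overline M$ is a quasi-isomorphism. Moreover, $K\otimes M$ is contractible over $A$ if and only if $\overline M$ is acyclic and its cycles have bounded projective dimension over $A$.
\end{prop}

\begin{proof}
The kernel $J$ of $K\to B$ is acyclic. The map from \eqref{eq:hom} to $\Hom_B(\overline M,\overline{M'})$ is surjective, with kernel $\mathcal J=\Hom_A(M,J\otimes M')$. Say that a $K$-linear map has \emph{order at least $r$} if it sends $M_n$ into $K\otimes M'_{\leq n-r}$ for all $n$. The map $D-\partial\otimes1$ has order at least one. So order defines a filtration of $\mathcal J$ by subcomplexes, with factors $\prod_n\Hom_A(M_n,J\otimes M'_{n-r})$ and differential induced by $\partial$. These factors are acyclic. The filtration is finite in each degree, because $K$ is bounded. Hence $\mathcal J$ is acyclic and the functor is fully faithful. Taking $M=A$ gives the quasi-isomorphism.

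For density, add a contractible complex to a given complex of projective $B$-modules to make it free. Lift it to a graded free $A$-module $M$ with a map $d$ of degree $-1$, and put $D=\partial\otimes1+1\otimes d$. Then $D^2$ lies in $\mathcal J$ and has order at least two. Suppose that $D^2\in\mathcal J$ has order at least $r\geq2$. Since $D$ commutes with $D^2$, the leading part $M_n\to J_{r-2}\otimes M_{n-r}$ of $D^2$ is killed by $\partial$. So it equals $\partial t$ for maps $t\colon M_n\to J_{r-1}\otimes M_{n-r}$. Extend $t$ to a $K$-linear map. Then $(D-t)^2\in\mathcal J$ has order at least $r+1$, and the reduction is unchanged. After finitely many steps the square is zero.

For the last claim we may assume that $P=K\otimes M$ and $\overline M$ are acyclic. Write $C_n$ for the cokernel of the differential with target in degree $n$; these are the cycles, up to reindexing. The complex $K\otimes(M/M_{<n})$ is quasi-isomorphic to $\overline M_{\geq n}$, so it is a shifted projective $A$-resolution of $C_n(\overline M)$. It agrees with $P$ in degrees at least $n+\ell$. Hence $C_{n+\ell}(P)$ is an $\ell$-th syzygy of $C_n(\overline M)$ over $A$. Finally, $C_{n+m}(P)$ is an $m$-th syzygy of $C_n(P)$. So the $C_n(P)$ have bounded projective dimension exactly when they are all projective, that is, when $P$ is contractible.
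\end{proof}

The next proposition produces the generalized periodicity.

\begin{prop}\label{prop:dense}
An object of $\mathbf H(K)$ is contractible over $A$ if and only if it is isomorphic to $K\otimes M$ for some $M\in\underline{\PF}_\infty(K)$.
\end{prop}

\begin{proof}
If $\pi$ is bijective, then $K\otimes M=M\oplus DM$ is contractible over $A$.

Conversely, let $P\in\mathbf H(K)$ be contractible over $A$. The quotient maps $\alpha\colon P\to P/UP$ and $\beta\colon P\to P/DP$ split over $A$. Choose projections $p\colon P\to UP$ and $q\colon P\to DP$. We enlarge $P$ so that these two submodules acquire a common complement.

Let $F$ be the graded module with $F_n=A^{(\kappa)}$ for all $n$, where $\kappa$ is a sufficiently large infinite cardinal. Let $Q=K\otimes(F\oplus DF)$ be induced from the contractible complex on $F$. Then
$$Q/UQ\simeq DF\oplus F,\qquad Q/DQ\simeq K\otimes F=(U\otimes F)\oplus F.$$
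Since $U$ is a finitely generated projective generator, Eilenberg's swindle gives $U\otimes F\simeq F$, and also graded isomorphisms
$$a\colon UP\oplus F\longrightarrow DF,\qquad b\colon DP\oplus F\longrightarrow U\otimes F.$$
Let $M$ be the image of
$$P\oplus F\oplus F\longrightarrow P'=P\oplus Q,\qquad(x,y,z)\longmapsto\big(x,\ a(px,y)+b(qx,y)+z\big).$$
Modulo $UP'$ this map is $(\alpha x,a(px,y),z)$, and modulo $DP'$ it is $(\beta x,b(qx,y),z)$. Both are bijective, so
$$P'=M\oplus UP'=M\oplus DP'.$$
The first equality gives $K\otimes M\simeq P'$, because $U$ is nilpotent and $P'$ is induced from $A$ as a graded module. The second gives $DP'=DM$, with $D$ injective on $M$ because $P'$ is acyclic. Hence $\pi\colon M\to P'/M$ is bijective. So $M$ is a complete factorization, projective over $A$, and $K\otimes M\simeq P$ in $\mathbf H(K)$.

Choose a surjection $E\to M$ from a projective $L$-module. It yields an exact sequence $0\to M'\to\theta E\to M\to0$ of complete factorizations. By Lemma~\ref{lem:key}(2), $M'$ is projective over $L$. The sequence splits over $A$ and $K\otimes\theta E$ is contractible. Therefore $P\simeq K\otimes\Sigma M'$.
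\end{proof}

\begin{thm}\label{thm:2}
The functor $M\mapsto\overline M$ is a triangle equivalence from $\underline{\PF}_\infty(K)$ to the full subcategory of $\mathbf K(\BP)$ formed by the acyclic complexes whose cycles have bounded projective dimension over $A$.
\end{thm}

\begin{proof}
Compose the embedding $\underline{\PF}_\infty(K)\to\mathbf H(K)$ with the equivalence of Proposition~\ref{prop:red}. Propositions~\ref{prop:dense} and \ref{prop:red} identify the essential image.
\end{proof}

If $A$ has finite left global dimension, the target is the category $\mathbf K_{\rm ac}(\BP)$ of all acyclic complexes of projective $B$-modules.

\section{The finite case: singularity categories}

Throughout this section, $A$ is two-sided noetherian of finite global dimension and $V$ is flat as a right $A$-module. We determine the image of $\underline{\MF}_\infty(K)$ under Theorem~\ref{thm:2}.

We quote two results. First, $\mathbf K(\BP)$ is compactly generated, and dualizing projective resolutions identifies $\mathbf D^b(B^{\rm op}\mbox{-}{\rm mod})^{\rm op}$ with its subcategory of compact objects; see \cite{Jor} and \cite[Propositions 7.12 and 7.14]{N2}. Second, $\mathbf K_{\rm ac}(\BP)$ is the right orthogonal of the shifts of the compact object $B$. So its inclusion has a left adjoint $\mathbf a$. By \cite[Theorem 2.1]{N1}, $\mathbf a$ induces a fully faithful triangle functor
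\begin{equation}\label{eq:sg}
\mathbf D_{\rm sg}(B^{\rm op})^{\rm op}\longrightarrow\mathbf K_{\rm ac}(\BP),
\end{equation}
whose essential image consists of the objects $\mathbf aC$ with $C$ compact; compare \cite{IK}.

\begin{lem}\label{lem:reflect}
Let $N$ be a twisted complex that is finitely generated projective over $T$. Then $\overline N$ is compact. There is a morphism $N\to M$ to a complete factorization inducing $L\otimes_TN\simeq M$. For any such morphism, $\overline M\simeq\mathbf a\overline N$.
\end{lem}

\begin{proof}
The functor $\HOM(N,-)$ preserves direct sums. So $\overline N$ is compact, by Lemma~\ref{lem:key}(1) and Proposition~\ref{prop:red}.

The left adjoint $L\otimes_T-$ commutes with $\Sigma$. By Lemma~\ref{lem:theta} and the five lemma, $L\otimes_T\theta E\simeq\theta(L\otimes_TE)$ for projective $E$. Choose an exact sequence $\theta E'\to\theta E\to N\to0$ of twisted complexes, with $E,E'$ projective over $T$. The map $E'\to\theta(L\otimes_TE)$ extends to a morphism $\theta(L\otimes_TE')\to\theta(L\otimes_TE)$. Its cokernel is the required $M$.

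For any such $M$ and any complete $M'$, restriction $\HOM(M,M')\to\HOM(N,M')$ is bijective. By Lemma~\ref{lem:key}(1), Proposition~\ref{prop:red} and Theorem~\ref{thm:2}, the map $\overline N\to\overline M$ is universal among morphisms to acyclic complexes.
\end{proof}

Recall the graded Nakayama lemma for a $T$-module $N$ that is bounded above. If $N/VN$ is finitely generated, so is $N$. If $V\otimes N\to N$ is injective and $N/VN$ is projective over $A$, then $N\simeq T\otimes(N/VN)$. Both statements follow by descending induction on the degree.

\begin{lem}\label{lem:lattice}
Each object of $\underline{\MF}_\infty(K)$ is isomorphic to a shift of an object $M$ as in Lemma~\ref{lem:reflect}.
\end{lem}

\begin{proof}
In $L$ we have $L=\sum_pU^pT$, $V^pU^p\subseteq A$ and $1\in U^pV^p$. So a $T$-submodule $N$ of an $L$-module $M$ generates $M$ over $L$ if and only if each $m\in M$ satisfies $V^pm\subseteq N$ for some $p$. Call such $N$ \emph{dense}. Its intersection with any $L$-submodule is dense in that submodule. Moreover, $L\otimes_TN\to M$ is bijective. Indeed, for $z$ in its kernel, some $V^pz$ lies in the image of $N$, which embeds in $M$. Thus $V^pz=0$ and $z=0$.

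Let $M^0\in\underline{\MF}_\infty(K)$. For a finitely generated free $T$-module $E$, write $E_L=L\otimes_TE$. Then $\theta E$ is a dense submodule of $\theta E_L$, by Lemma~\ref{lem:L} and the preceding proof. Choose a surjection $\theta E^0_L\to M^0$, with kernel $M^1$. The $L$-module $M^1$ is finitely generated, and $M^1\cap\theta E^0$ is dense in it. So there is a morphism $\theta E^1\to M^1\cap\theta E^0$ whose image $N^1$ is dense in $M^1$.

Suppose that $M^i\in\underline{\MF}_\infty(K)$ contains a dense twisted subcomplex $N^i\subseteq\theta E^{i-1}$, finitely generated over $T$. Choose a surjection $\theta E^i\to N^i$. We get exact sequences
$$0\to N^{i+1}\to\theta E^i\to N^i\to0,\qquad0\to M^{i+1}\to\theta E^i_L\to M^i\to0.$$
Here $M^{i+1}$ is finitely generated projective over $L$, and $N^{i+1}=M^{i+1}\cap\theta E^i$ is dense in it. Since $V$ is right flat and $N^i$ embeds in a projective $T$-module, $V\otimes N^i\to N^i$ is injective. The snake lemma gives an exact sequence
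$$0\to N^{i+1}/VN^{i+1}\to\theta E^i/V\theta E^i\to N^i/VN^i\to0,$$
whose middle term is finitely generated projective over $A$. So $N^{i+1}$ is finitely generated, and the construction continues.

For $i>{\rm gl.dim}\,A$, the module $N^i/VN^i$ is projective. Then $N^i$ is finitely generated projective over $T$. We have $L\otimes_TN^i\simeq M^i$, and $M^0\simeq\Sigma^iM^i$ in the homotopy category.
\end{proof}

\begin{thm}\label{thm:3}
The equivalence of Theorem~\ref{thm:2} identifies $\underline{\MF}_\infty(K)$ with the essential image of \eqref{eq:sg}. Hence there is a triangle equivalence $\underline{\MF}_\infty(K)\simeq\mathbf D_{\rm sg}(B^{\rm op})^{\rm op}$.
\end{thm}

\begin{proof}
One inclusion follows from Lemmas~\ref{lem:reflect} and \ref{lem:lattice}.

For the other, each object of $\mathbf D_{\rm sg}(B^{\rm op})$ is a shift of a finitely generated right $B$-module $Y$. Take a finite resolution $X$ of $Y$ by finitely generated projective right $A$-modules. Proposition~\ref{prop:lift}(1), applied to right modules, gives a dg module $R\otimes K$ for which $\pi\colon R\to R\otimes U$ is split surjective with kernel $X$. Each $R_n$ is finitely generated projective. By the quasi-isomorphism in Proposition~\ref{prop:red}, whose proof is left-right symmetric, $\overline R$ is a projective resolution of $Y$.

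Let $N=R^*$ be the graded $A$-dual. The identification $\Hom_{K^{\rm op}}(R\otimes K,K)=K\otimes N$ makes $N$ a twisted complex, and $\overline N$ is the $B$-dual of $\overline R$. Under $V\otimes R^*\simeq(R\otimes U)^*$, the action $V\otimes N\to N$ is $\pi^*$, up to signs depending on degrees. So it is injective with cokernel $X^*$, and $N\simeq T\otimes X^*$. By Lemma~\ref{lem:reflect}, the image $\mathbf a\overline N$ of $Y$ under \eqref{eq:sg} comes from $\underline{\MF}_\infty(K)$.
\end{proof}

\section{An example: quotients of regular local rings}

Let $I$ be any proper ideal of a regular local ring $A$, and let $K$ be a finite resolution that is a dg $A$-algebra. Choose a homogeneous basis $e_1,\dots,e_r$ of $U$, and write
$$\partial e_i=\omega_i+\sum_ka_i^ke_k,\qquad e_ie_j=\sum_kb_{ij}^ke_k.$$
Here $\omega_i=0$ unless $|e_i|=1$, and the $\omega_i$ generate $I$. The ring $L$ is the classical Leavitt algebra
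$$A\langle x_1,\dots,x_r,y_1,\dots,y_r\rangle\Big/\Big(x_iy_j-\delta_{ij},\ 1-\sum_iy_ix_i\Big),\qquad|y_i|=-|x_i|=|e_i|+1.$$
Expand $D^2=0$ for $Dm=dm+\sum e_i\otimes x_im$. An object of $\underline{\MF}_\infty(K)$ is then a finitely generated graded projective $L$-module with an $A$-linear map $d$ of degree $-1$ such that
$$d^2=-\sum_i\omega_ix_i,\qquad x_kd+(-1)^{|e_k|}dx_k=-\sum_ia_i^kx_i-\sum_{i,j}(-1)^{|e_i|}b_{ij}^kx_jx_i.$$
By Theorem~\ref{thm:3}, the homotopy category of solutions is $\mathbf D_{\rm sg}(A/I)^{\rm op}$. For $r=1$ we have $L=A[x^{\pm1}]$, and these are Eisenbud's equations.

For a quotient that is not Cohen--Macaulay, take $A=k[[s,t]]$ and $I=(s^2,st)$. The Taylor resolution has $\partial e_1=s^2$, $\partial e_2=st$, $\partial e_3=se_2-te_1$ and $e_1e_2=-e_2e_1=se_3$, all other products being zero. With graded commutators, the equations become
$$d^2=-s^2x_1-stx_2,\quad[d,x_1]=-tx_3,\quad[d,x_2]=sx_3,\quad[d,x_3]=s(x_2x_1-x_1x_2).$$
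The factorization $s^2x_1+stx_2=s(sx_1+tx_2)$ gives a solution on the free module $Lp\oplus Lq$, with $|p|=0$, $|q|=-1$, $dp=sq$ and $dq=-(sx_1+tx_2)p$.

\end{document}
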